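\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\n}{\mathfrak{n}}

\title{The integral cohomology ring of $B_n/Z(B_n)$\\ and the homology of free gravity algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the integral cohomology ring of $B_n/Z(B_n)$, the braid group modulo its center, for every $n$. Equivalently, this is the $\Sigma_n$-equivariant cohomology ring of the moduli space $\M_{0,n+1}$. We also obtain the mod $p$ cohomology rings with their Bocksteins, and the integral cohomology twisted by the sign. Finally we compute $H_*(B_n/Z(B_n);V^{\otimes n})$ for every finite dimensional graded $\F_p$-vector space $V$, and hence the homology of the free gravity algebra on $V$. Rossi had computed these last groups for $V$ of dimension one.
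\end{abstract}

\tableofcontents

\section{Introduction}

The $n$-ary operations of Getzler's gravity operad \cite{Ge2} form the graded group $sH_*(\M_{0,n+1})$, where $s$ raises degrees by one. In characteristic $p$, an algebra over a chain model of this operad has further operations on its homology. They are governed by the homotopy quotient $(\M_{0,n+1})_{\Sigma_n}$. Let $C_n$ be the unordered configuration space of $n\geq2$ points in $\C$, with $S^1$ acting by rotations. Then \cite[Section 3.2]{Ro}
\[
(\M_{0,n+1})_{\Sigma_n}\simeq (C_n)_{S^1}\simeq BG_n,
\]
where $G_n$ is the quotient of the braid group $B_n$ by the full twist. Thus $G_n=B_n/Z(B_n)$ for $n\geq3$, and $G_2=\Z/2$.

Rossi \cite{Ro} computed $H_*(G_n;\F_p)$ and $H_*(G_n;\F_p(\pm1))$ as graded vector spaces. He asked for the cup product \cite[Section 4.3]{Ro}, and he listed the homology of free gravity algebras among the future directions. We determine the cup product, over $\Z$ as well as over $\F_p$, and we compute the homology of free gravity algebras additively. For $B_n$ itself the corresponding results go back to Fuks \cite{Fu}, Cohen \cite{Co} and Vainshtein \cite{Va}; see also \cite{We}. Related computations are in \cite{BCP}, for mapping class groups of the sphere, and in \cite{Ro2}, for the strict quotient $\M_{0,n+1}/\Sigma_n$.

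We need some notation. Put $N=n(n-1)$, and let $c$ be a generator of $H^2(BS^1;\Z)$. The discriminant $C_n\to\C^*$ is homogeneous of degree $N$, and it induces the abelianization $G_n\to\Z/N$. Fix a prime $p$, write $\beta$ for the Bockstein, and set
\[
E=H^*(\Z/N;\F_p).
\]
If $p\nmid N$ then $E=\F_p$. If $p\mid N$ then $E$ is free over $\F_p[c]$ on $1$ and a class $e$ of degree one with $\beta e=(N/p)c$. Here $e^2=0$ for $p$ odd and $e^2=\beta e$ for $p=2$. Next consider the following tensor product of exterior and divided power algebras over $\F_p$:
\[
W=\bigotimes_{i\geq1}\Lambda(e_i)\otimes\Gamma(f_i),\qquad |e_i|=2p^i-1,\qquad |f_i|=2p^i-2.
\]
It carries the derivation $\beta\gamma_k(f_i)=e_i\gamma_{k-1}(f_i)$, $\beta e_i=0$. Give $e_i$ and $f_i$ weight $2p^i$. Let $W_j$ be the part of weight $j$, and let $W_{\leq n}=W/W_{>n}$. Define $h:W\to W$ by
\[
h\big(e_1\gamma_k(f_1)v\big)=\gamma_{k+1}(f_1)v,\qquad h\big(\gamma_k(f_1)v\big)=0,
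\]
where $v$ is a monomial in the generators of index at least $2$.

\begin{thm}\label{A}
Let $n\geq2$ and let $p$ be any prime. The map $E\to H^*(G_n;\F_p)$ extends to a surjection of graded algebras
\[
E\otimes W_{\leq n}\longrightarrow H^*(G_n;\F_p)
\]
which commutes with $\beta$.
\begin{itemize}
\item If $n\not\equiv0,1$ mod $2p$, it is an isomorphism.
\item If $n\equiv0,1$ mod $2p$, its kernel is spanned over $\F_p[c]$ by the elements
\[
ew-\beta(e)h(w),\qquad w\in W_{2\lfloor n/2\rfloor}.
\]
\end{itemize}
\end{thm}

Let $\n_p\subseteq H^*(G_n;\F_p)$ be the ideal generated by $W_{>0}$, and put $I_p=\beta(\n_p)$. Theorem \ref{A} describes $I_p$ explicitly, with its products and its action of $c$. It vanishes for $p>n/2$.

\begin{thm}\label{B}
For every $n\geq2$ there is an isomorphism of graded rings
\[
H^*(G_n;\Z)\cong\Z[c]/(Nc)\ \oplus\bigoplus_{p\leq n/2}I_p,
\]
where each $I_p$ is an ideal and $I_pI_{p'}=0$ for $p\neq p'$. With sign coefficients there is an isomorphism of graded $\Z[c]$-modules
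\[
H^*(G_n;\Z(\pm1))\cong H^*(B_n;\Z(\pm1))\otimes\Z[c].
\]
\end{thm}

So the powers of $c$ account for all torsion of order $p^2$.

Now let $V$ be a finite dimensional graded $\F_p$-vector space. For a $\Sigma$-free chain model of the gravity operad, as in \cite[Section 3.1]{Ro}, the free algebra on $V$ has homology
\[
V\oplus\bigoplus_{n\geq2}sH_*(G_n;V^{\otimes n}).
\]
The groups $P_n=H_*(B_n;V^{\otimes n})$ are known \cite{Co}, and rotation induces on them the BV-operator $\Delta$. Let $\Lie$ be the free restricted graded Lie algebra on $sV$, weighted by word length. Let $\mathcal B$ be a homogeneous basis of $s^{-1}\Lie$. To an element $x\in\mathcal B$ of degree $d$ and weight $r$ we attach two variables $a_x,b_x$ of weight $pr$, with
\[
|a_x|=\begin{cases}pd&d\text{ even},\\ pd+p-2&d\text{ odd},\end{cases}\qquad |b_x|=|a_x|+1.
\]
Giving $V$ weight one, let $K_n$ be the part of weight $n$ in
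\[
K=(\F_p\oplus V)\otimes K',\qquad K'=\bigotimes_{x\in\mathcal B}\F_p[a_x]\otimes\Lambda(b_x).
\]

\begin{thm}\label{C}
For every $p$, $V$ and $n\geq2$, the homology of $(P_n,\Delta)$ is isomorphic to $K_n$, and
\[
H_*(G_n;V^{\otimes n})\cong\operatorname{coker}(\Delta:P_n\to P_n)\oplus\bigoplus_{j\geq1}s^{2j}K_n.
\]
In terms of the Poincar\'e polynomials of $P_n$ and $K_n$, its Poincar\'e series is
\[
\frac{P_n(t)-K_n(t)}{1+t}+\frac{K_n(t)}{1-t^2}.
\]
\end{thm}

The two main theorems of \cite{Ro} are the cases where $V$ is a line of even or of odd degree.

\paragraph{Strategy of the proof (Theorems \ref{A} and \ref{B}):}
The usual product of configurations is not $S^1$-equivariant, but stacking annuli is. A transfer argument moves the stacking product from $\C^*$ to $\C$. This makes the $\F_p[c]$-dual of $\bigoplus_qH^*_{S^1}(C_{pq})$ a bialgebra. By localization it is a lattice in the homology of the configuration spaces of $\C^*$. A dimension count gives primitive generators, and only one small noncommutative computation remains. The description of the $\Z/p$-fixed points that we use is Rossi's. Chen \cite{Ch} has also applied localization to configurations in $\C^*$, in order to classify operations on periodic cyclic homology.

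\paragraph{Strategy of the proof (Theorem \ref{C}):}
On $\C^*$ the BV-operator is a Chevalley--Eilenberg differential. We bound its homology from above by the filtration used to prove the exactness of the standard resolution of a Lie algebra \cite[Chapter XIII]{CE}. Localization gives a matching lower bound.

\paragraph{Plan for the paper:}
Section \ref{s2} collects the background and Section \ref{s3} constructs the bialgebra. Sections \ref{s4}, \ref{s5} and \ref{s6} prove the three theorems. Section \ref{s7} gives examples.

\paragraph{Future directions:}
Theorem \ref{C} counts the operations on gravity algebras but does not say how they compose. We also do not compute the integral homology of free gravity algebras on more than one generator.

\section{Preliminaries}\label{s2}

Coefficients are in $\F_p$ unless stated otherwise. We write $R=\F_p[c]$, and $\partial$ denotes the Bockstein in homology.

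\subsection{Configurations in the plane}

Let $C=\bigsqcup_{n\geq0}C_n$. Its homology is a commutative bialgebra, whose coproduct $\psi$ comes from the diagonal. Let $\iota\in H_0(C_1)$ be the class of a point and $\alpha_0\in H_1(C_2)$ the half twist. With $Q$ the Dyer--Lashof operation, put
\[
\alpha_i=Q\alpha_{i-1}\in H_{2p^i-1}(C_{2p^i}),\qquad\beta_i=\partial\alpha_i\qquad(i\geq1).
\]
By Cohen \cite{Co}, for $p$ odd $H_*(C)$ is the free graded commutative algebra on $\iota$, the $\alpha_i$ and the $\beta_i$. For $p=2$ it is $\F_2[\iota,\alpha_0,\alpha_1,\dots]$, and $\beta_i=\alpha_{i-1}^2$. In both cases it has the basis
\begin{equation}\label{basis}
\iota^j\alpha_0^\epsilon w,\qquad w=\alpha_1^{\epsilon_1}\beta_1^{m_1}\alpha_2^{\epsilon_2}\beta_2^{m_2}\cdots,\qquad\epsilon,\epsilon_i\in\{0,1\}.
\end{equation}
The \emph{weight} of a class is its number of points. The weight of $w$ is a multiple of $2p$, and we write it as $p\,\ell(w)$. A class $x$ of weight $n$ is called \emph{primitive} if $\psi x=x\otimes\iota^n+\iota^n\otimes x$.

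\subsection{Configurations in the annulus}

Let $Y_n$ be the unordered configuration space of $n$ points in $\C^*$. Stacking annuli, with the first factor outside, gives $S^1$-equivariant products $Y_a\times Y_b\to Y_{a+b}$. They make $\A=\bigoplus\A_n$, where $\A_n=H_*(Y_n)$, a bialgebra on which $\Delta$ is a derivation. Embedding $\C$ as a sector of $\C^*$ gives a bialgebra map $H_*(C)\to\A$.

Let $\tau=\Delta\iota\in H_1(Y_1)$. Regard $Y_n$ as a space of configurations in $\C$ with one extra marked point. The Browder bracket with $\iota$ is then, up to sign, left multiplication by $\tau$. So Cohen's theorem gives the following description (see \cite[Section 4.2]{Ro}):
\begin{equation}\label{annulus}
\A\text{ is a free left }H_*(C)\text{-module on }1,\tau,\tau^2,\dots
\end{equation}

\begin{lem}\label{rel}
Put $u=2\alpha_0$. In $\A$ we have
\[
\tau\iota-\iota\tau=u,\qquad u\iota=\iota u,\qquad u^2=0,\qquad u\tau=-\tau u.
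\]
The element $\iota^p$ is central and is not a zero divisor. If $p=2$, then $\iota$ is central.
\end{lem}

\begin{proof}
The second and third relations hold in $H_*(C)$. We prove the other two over $\Z$. The group $H_1(Y_2;\Z)\cong\Z^2$ is detected by the winding numbers of $z_1z_2$ and $(z_1-z_2)^2$. On $\tau\iota$, $\iota\tau$ and $\alpha_0$ these are $(1,2)$, $(1,0)$ and $(0,1)$. This gives the first relation, and hence $\Delta u=-2\tau^2$.

Applying $\Delta$ to $\iota u=u\iota$ gives
\[
\tau u+u\tau=-2(\tau^2\iota-\iota\tau^2)=-2(\tau u+u\tau).
\]
By \eqref{annulus} the Betti numbers of $Y_3$ are $1,2,2,1$ modulo every prime. So $H_*(Y_3;\Z)$ is torsion free, and $\tau u+u\tau=0$.

Finally $\tau\iota^j-\iota^j\tau=j\iota^{j-1}u$, and the remaining claims follow from \eqref{annulus}.
\end{proof}

\subsection{Localization}

Let $\mu_r\subset S^1$ be the group of $r$-th roots of unity, and let $\eta$ generate $H^1(B\mu_p)$. Put $R'=R$ for $p$ odd. Put $R'=\F_2[\eta]$ for $p=2$, with $\eta^2=c$.

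\begin{lem}\label{loc}
Let $X$ be a finite product of configuration spaces of $\C$ or $\C^*$, possibly with colored points, and let $F=X^{\mu_p}$. Let $\varepsilon$ be the product of the sign representations of some of the colors.
\begin{enumerate}
\item The restriction $H^*_{S^1}(X;\varepsilon)\to H^*_{S^1}(F;\varepsilon)$ is an isomorphism after inverting $c$.
\item $H^*_{S^1}(F;\varepsilon)$ is a free $R$-module of rank $\dim H^*(F;\varepsilon)$.
\item There is a natural ring isomorphism $H^*_{S^1}(F)\otimes_RR'\cong H^*(F)\otimes R'$.
\end{enumerate}
\end{lem}

\begin{proof}
Outside $F$ the stabilizers are finite of order prime to $p$, so (1) is the localization theorem \cite[Section III.3]{tD}. If $\varepsilon$ is nontrivial, apply that theorem to the associated double cover.

The map $F\times B\mu_p=F_{\mu_p}\to F_{S^1}$ is a circle bundle, and $\eta$ restricts to a generator on its fiber. The system $\varepsilon$ is trivial on $B\mu_p$. By Leray--Hirsch,
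\[
H^*_{S^1}(F;\varepsilon)\otimes_RH^*(B\mu_p)\cong H^*(F;\varepsilon)\otimes H^*(B\mu_p).
\]
This proves (2), and (3) for $p=2$. For $p$ odd, set $\eta=0$.
\end{proof}

We use the following facts from \cite[Sections 3.2, 4.2, 4.3 and 5]{Ro}.
\begin{enumerate}
\item[(R1)] Let $\Phi_q$ be $Y_q$ with $S^1$ acting through $t\mapsto t^p$. Taking $p$-th roots identifies $\Phi_q$ with the $\mu_p$-fixed set of $Y_{pq}$, of $C_{pq}$ and, after adding the origin, of $C_{pq+1}$.
\item[(R2)] The differential $d^2$ in the Serre spectral sequence of $X\to X_{S^1}\to BS^1$ is given by $\Delta$.
\item[(R3)] For $X=C_n$ this spectral sequence collapses if $n\equiv0,1$ mod $p$. In particular $\Delta=0$ on $H_*(C_n)$ for these $n$. With coefficients $\F_p(\pm1)$ it collapses for every $n\geq2$.
\item[(R4)] Multiplication by $\iota$ is an isomorphism $H_*(C_{pq})\to H_*(C_{pq+1})$.
\end{enumerate}

\section{An equivariant Pontryagin product}\label{s3}

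For an $S^1$-space $X$ put
\[
L(X)=\operatorname{Hom}_R(H^*_{S^1}(X),R).
\]
We grade it homologically, so $c$ has degree $-2$. It is covariant in $X$ and carries the $R$-linear differential $\partial$ dual to $\beta$.

For spaces whose Serre spectral sequence collapses, $L(X\times X')=L(X)\otimes_RL(X')$ by Leray--Hirsch. In that case $L(X)$ is a differential coalgebra with dual algebra $H^*_{S^1}(X)$, and $L(X)/c=H_*(X)$. This applies to $C_{pq}$, $C_{pq+1}$ and $\Phi_q$.

The stacking product makes
\[
\widehat L=\bigoplus_qL(\Phi_q)[c^{-1}]
\]
a differential bialgebra. Lemma \ref{loc} identifies $\widehat L\otimes_RR'$ with $\A\otimes R'[c^{-1}]$ as a bialgebra. It also embeds $L(Y_{pq})$, $L(C_{pq})$ and $L(C_{pq+1})$ as lattices in $L(\Phi_q)[c^{-1}]$. We write $L_q=L(C_{pq})$ and $L=\bigoplus_qL_q$.

\begin{prop}\label{product}
\begin{enumerate}
\item $L(C_{pq+1})=L(Y_{pq})=L_q$. Hence $H^*_{S^1}(C_{pq})$ and $H^*_{S^1}(C_{pq+1})$ are isomorphic as $R$-algebras with Bockstein.
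\item $L$ is a subalgebra of $\widehat L$, and the identification $L/cL=\bigoplus_qH_*(C_{pq})$ is multiplicative.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\pi:Y_{pq}\to C_{pq+1}$ add the origin. It factors as an equivariant homotopy equivalence onto the space of configurations with one marked point, followed by a covering of degree $pq+1$. Its transfer therefore satisfies $\pi_!\pi^*=1$. Since $\pi^*$ is an isomorphism after inverting $c$, the kernel of $\pi_!$ is torsion. Thus $L(Y_{pq})=L(C_{pq+1})$, and every element of $L(Y_{pq})$ has the form $\lambda\circ\pi_!$.

The inclusion $\rho:Y_{pq}\to C_{pq}$ gives $L(Y_{pq})\subseteq L_q$. By (R3) and (R4) the two sides have the same finite dimension in each degree, so they are equal.

(2) The transfer argument applies equally to $\pi\times\pi$. It shows that $L(Y_{pa}\times Y_{pb})=L_a\otimes_RL_b$. The stacking map then gives $L_aL_b\subseteq L_{a+b}$.

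Say that $\lambda\in L(X)$ \emph{lies over} $y\in H_*(X)$ if $\lambda(z)\equiv\langle z|_X,y\rangle$ mod $c$ for all $z\in H^*_{S^1}(X)$. Equivariant maps and transfers preserve this relation. Take $\lambda\in L(Y_{pa})$ and $\lambda'\in L(Y_{pb})$. They are transfers from $C_{pa+1}$ and $C_{pb+1}$. So there are $y\in\A_{pa}$ and $y'\in\A_{pb}$ such that $\lambda$, $\lambda'$ and $\lambda\otimes\lambda'$ lie over $y$, $y'$ and $y\times y'$. The reductions of $\lambda$, $\lambda'$ and $\lambda\lambda'$ in $H_*(C)$ are then $\rho_*y$, $\rho_*y'$ and $\rho_*(yy')$. It remains to show that $\rho_*(yy')=\rho_*(y)\rho_*(y')$.

Filling the hole of an annulus with a disc gives equivariant maps $Y_i\times C_j\to C_{i+j}$. These define an action of $\A$ on $H_*(C)$, with $\rho_*(yy')=y\cdot\rho_*y'$ and $\rho_*y=y\cdot1$. The subalgebra $H_*(C)$ acts by multiplication. If the weight of $v\in H_*(C)$ is divisible by $p$, then (R3) gives
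\[
\tau\cdot v=\Delta(\iota v)-\iota\Delta v=0.
\]
Write $y=\sum x_k\tau^k$ as in \eqref{annulus}. Then $\rho_*y=x_0$ and $\rho_*(yy')=x_0\,\rho_*y'$, as required.
\end{proof}

We now look for generators of $L$. The inclusion $L(\Phi_1)\subseteq L_1$ is an equality, since both modules are free on generators of degrees $0$ and $1$. We have $(\Phi_1)_{S^1}\simeq B\mu_p$. Let $x\in H^1_{S^1}(\Phi_1)$ restrict to the class $\tau^*\in H^1(Y_1)$ dual to $\tau$. Under Lemma \ref{loc}(3), $x$ corresponds to $\tau^*$ if $p$ is odd. If $p=2$ it corresponds to $\tau^*+\eta$, because $x^2=c$. The basis of $L_1$ dual to $1,x$ is therefore $g,\tau$, where
\[
g=\iota\quad(p\text{ odd}),\qquad g=\iota+\eta\tau\quad(p=2).
\]
We have $\beta x=\pm c$. The sign of $c$ is immaterial for the theorems, so we choose it in such a way that
\begin{equation}\label{dg}
\partial g=c\tau,\qquad\partial\tau=0.
\end{equation}
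Modulo $c$, the element $g$ reduces to $\iota^p$, and $\tau$ reduces to a nonzero multiple of $\iota^{p-2}\alpha_0$.

For $p=2$ we have $\iota^2=g^2+c\tau^2\in L_2$. So for all $p$ and all even $q$, the grouplike element $\iota^q$ lies in $L_q$ and reduces to $\iota^{pq}$. Primitivity in $L_q$ refers to this element.

\begin{prop}\label{lift}
Each $\alpha_i$ is primitive. For $i\geq1$ it is the reduction of a primitive element $\tilde\alpha_i\in L_q$, where $q=2p^{i-1}$.
\end{prop}

\begin{proof}
The class $\alpha_0$ is primitive for degree reasons. Let $i\geq1$, and assume that $\alpha_j$ is primitive for $j<i$. By \eqref{basis}, $H_*(C_{pq})$ vanishes above degree $2p^i-1$, and in that degree it is spanned by $\alpha_i$.

The coalgebra $H_*(C_{pq})$ embeds in the connected commutative Hopf algebra $H=H_*(C)/(\iota-1)$. A decomposable primitive of $H$ is a $p$-th power \cite[Proposition 4.21]{MM}. For $p$ odd it follows that the odd primitives of $H$ lie in the degrees $2p^j-1$. For $p=2$ the algebra $H$ is polynomial, so the square root of a primitive is primitive. Hence all its primitives lie in the degrees $2^l(2^{j+1}-1)$. In both cases each of these degrees contains at most a line of primitives.

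Let $\mathcal P\subseteq L_q$ be the module of primitives, taken in odd degrees only if $p$ is odd. It is the kernel of a map of free $R$-modules, so it is a direct summand. Hence $\mathcal P/c\mathcal P$ embeds in the primitives of $H_*(C_{pq})$. The rank of $\mathcal P$ can be computed in $\A_q$, where we have the following independent primitives, each multiplied on the left by a suitable power of $\iota$.
\begin{itemize}
\item For $p$ odd: $\tau$ and $\alpha_0,\dots,\alpha_{i-1}$. There are $i+1$ of these, and exactly $i+1$ degrees $2p^j-1$ are at most $2p^i-1$.
\item For $p=2$: $\tau^{2^l}$ with $l\leq i$, and $\alpha_j^{2^l}$ with $j+l<i$. There are $\binom{i+2}2$ of these, and exactly $\binom{i+2}2$ degrees $2^l(2^{j+1}-1)$ are at most $2^{i+1}-1$.
\end{itemize}
So $\mathcal P/c\mathcal P$ is nonzero in every available degree, including the top one.
\end{proof}

Put $\tilde\beta_i=\partial\tilde\alpha_i$. For a monomial $w$ as in \eqref{basis}, let $\tilde w\in L_{\ell(w)}$ be the corresponding ordered product. By Proposition \ref{product} and Nakayama's lemma,
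\begin{equation}\label{Lbasis}
\text{the elements } g^j\tau^\epsilon\tilde w\text{ with }\epsilon\in\{0,1\}\text{ form an }R\text{-basis of }L.
\end{equation}

\section{The mod $p$ cohomology ring}\label{s4}

The graded dual $W^\vee$ of $W$ is the differential coalgebra with the monomials $w$ of \eqref{basis} as a basis. Its coproduct is the one for which the letters are primitive, and $\partial\alpha_i=\beta_i$. A sign in the dual differential is absorbed in the choice of the $e_i$.

Suppose that $x_1,x_2,\dots$ are elements of a differential bialgebra, of degrees $2p^i-1$, with $\psi x_i=x_i\otimes1+1\otimes x_i$. Then substituting $x_i$ and $\partial x_i$ for $\alpha_i$ and $\beta_i$ defines a map of differential coalgebras out of $W^\vee$. No commutativity is needed, because both $\psi$ and $\partial$ preserve the order of the letters.

Applying this to $H_*(C)/(\iota-1)$ and using Proposition \ref{lift}, we recover the cohomology ring of the braid group:
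\begin{equation}\label{braid}
H^*(C_n)=(\Lambda(e_0)\otimes W)/(\text{weight}>n).
\end{equation}
Here $e_0$ has degree one and weight two, and $\beta e_0=0$.

We shall also apply it to $\widehat L[\iota^{-p}]$, which makes sense by Lemma \ref{rel}. There we use the elements
\[
\bar\alpha_i=\iota^{-2p^{i-1}}\tilde\alpha_i,\qquad\bar\beta_i=\partial\bar\alpha_i,
\]
and we write $\bar w$ for the resulting ordered monomials.

\subsection{The case $n\not\equiv0,1$ mod $p$}

Here $p$ is odd and $E=\F_p$. The class $e_0$ comes from the discriminant, so it takes the nonzero value $N$ on a fiber of the circle bundle $C_n\to BG_n$. By Leray--Hirsch, $H^*(C_n)$ is free over $H^*(G_n)$ on $1$ and $e_0$. Hence
\[
H^*(G_n)\cong H^*(C_n)/(e_0)=W_{\leq n},
\]
compatibly with products and with $\beta$. This proves Theorem \ref{A} in this case.

\medskip
In the remaining cases $n=pq$ or $n=pq+1$, with $q\geq1$, and $H^*(G_n)$ is the dual of $L_q$. The condition $n\equiv0,1$ mod $2p$ means that $q$ is even.

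We will present $H^*(G_n)$ as a quotient of $E'\otimes W$. Here $E'$ is a differential algebra, free over $R$ on generators of degrees $0$ and $1$, which injects into $H^*(G_n)$. Since $H^1(G_n)=H^1(\Z/N)$, the map $E\to H^*(G_n)$ then identifies $E$ with $E'$.

\subsection{The case $n\equiv0,1$ mod $p$, with $p$ odd}

Put $\bar\tau=\iota^{-1}\tau$ and $\bar u=\iota^{-2}u$. Lemma \ref{rel} gives
\[
\bar\tau\iota^j=\iota^j(\bar\tau+j\bar u),\qquad\bar u\iota=\iota\bar u,\qquad\bar u^2=0,\qquad\bar u\bar\tau=-\bar\tau\bar u.
\]
So $\bar\tau^2$ commutes with $\iota$, $\bar\tau$ and $\bar u$, and $\tau^2=\iota^2(\bar\tau^2+\bar u\bar\tau)$. Consequently
\begin{equation}\label{powers}
\tau^{2m}=\iota^{2m}(\bar\tau^{2m}+m\bar u\bar\tau^{2m-1}),\qquad\tau^{2m+1}=\iota^{2m+1}(\bar\tau+m\bar u)\bar\tau^{2m}.
\end{equation}
From \eqref{dg} and the Leibniz rule we obtain
\begin{equation}\label{diffs}
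\partial(\iota^j)=c\,\iota^j\Big(j\bar\tau+\tbinom j2\bar u\Big),\quad\partial\bar\tau=-c\bar\tau^2,\quad\partial u=-2c\tau^2,\quad\partial\bar u=-2c\bar\tau^2.
\end{equation}
In particular $\iota^p$ is a central cycle. It follows that $\tilde w'=\iota^{\ell(w')}\bar w'$ for every monomial $w'$ in the letters of index at least $2$.

Next we identify $\tilde\alpha_1$. The degree one part of $L_2$ is spanned by $\iota\tau$ and $c^{p-1}\tilde\alpha_1$. The nonzero element $u=\tau\iota-\iota\tau$ lies in $cL_2$, because $L/cL$ is commutative. So $u$ is a nonzero multiple of $c^{p-1}\tilde\alpha_1$. After rescaling $\alpha_1$ we have
\begin{equation}\label{first}
\tilde\alpha_1=c^{1-p}u,\quad\tilde\beta_1=-2c^{2-p}\tau^2,\quad\bar\alpha_1=c^{1-p}\bar u,\quad\bar\beta_1=-2c^{2-p}\bar\tau^2.
\end{equation}

Now put $\theta=\bar\tau+\frac{q-1}2\bar u$. It is primitive, and $\theta^2=\bar\tau^2$. By \eqref{diffs},
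\[
\partial(\iota^q)=qc\,\iota^q\theta,\qquad\partial\theta=-qc\,\theta^2,\qquad\partial(\iota^q\theta)=0.
\]
Thus $D=R\{\iota^q,\iota^q\theta\}$ is a differential coalgebra. The assignment $d\otimes w\mapsto d\bar w$ is a map of differential coalgebras
\begin{equation}\label{embed}
D\otimes W^\vee\longrightarrow\widehat L[\iota^{-p}].
\end{equation}

We express the basis \eqref{Lbasis} in these terms. By \eqref{powers} and \eqref{first}, the following equalities hold up to a power of $\iota$ on the left.
\[
\begin{array}{cll}
\toprule
\text{(i)}&\tilde\alpha_1\tilde\beta_1^m&=\ \bar\alpha_1\bar\beta_1^m\\[2pt]
\text{(ii)}&\tau\tilde\alpha_1\tilde\beta_1^m&=\ \theta\bar\alpha_1\bar\beta_1^m\\[2pt]
\text{(iii)}&\tilde\beta_1^m&=\ \bar\beta_1^m+2mc\,\theta\bar\alpha_1\bar\beta_1^{m-1}\\[2pt]
\text{(iv)}&\tau\tilde\beta_1^m&=\ \theta\bar\beta_1^m+\big(m-\tfrac{q-1}2\big)c^{p-1}\bar\alpha_1\bar\beta_1^m\\
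\bottomrule
\end{array}
\]
Multiply each line on the right by $\bar w'$, and let $w$ be the monomial $\alpha_1\beta_1^mw'$ or $\beta_1^mw'$ so obtained. A basis of $\iota^{-q}L_q$ consists of the elements of types (i) and (iii) with $\ell(w)\leq q$, together with those of types (ii) and (iv) with $\ell(w)\leq q-1$. In types (iii) and (iv) we have $\ell(w)\equiv2m$ mod $p$. We can now remove most of the second summands.
\begin{itemize}
\item In (iii) with $\ell(w)\leq q-1$, the second summand is a multiple of a basis element of type (ii).
\item In (iv) with $\ell(w)\leq q-2$, it is a multiple of a basis element of type (i).
\item In (iv) with $\ell(w)=q-1$, its coefficient vanishes mod $p$.
\item In (iii) with $\ell(w)=q$, its coefficient is $qc$.
\end{itemize}
So $\iota^{-q}L_q$ has the following basis. First, it contains $\bar w$ and $\theta\bar w$ for all $w$ with $\ell(w)<q$. Second, for $\ell(w)=q$ it contains
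\[
\bar\beta_1^m\bar w'+qc\,\theta\bar\alpha_1\bar\beta_1^{m-1}\bar w'\quad\text{if }w=\beta_1^mw'\text{ with }m\geq1,
\qquad\text{and }\bar w\text{ otherwise}.
\]
The element $\theta$ depends only on $q$ mod $p$. Applying this description to $q+pk$ with $k$ large shows that \eqref{embed} is injective. It also shows that $L_q$ is an $R$-module direct summand of $D\otimes W^\vee$.

Dualizing gives a surjection $E\otimes W\to H^*(G_n)$ of differential algebras, whose kernel is the annihilator of $L_q$. This annihilator is spanned by $E\otimes W_{>pq}$ and by the elements
\[
ew-\kappa c\,h(w),\qquad w\in W_{pq}.
\]
Here $\kappa\in\F_p$ does not depend on $w$, and it vanishes if $p\mid q$.

If $q$ is odd then $W_{pq}=0$, and we are done. If $q$ is even we must check that $\kappa c=\beta e$. When $p\mid q$ both sides vanish, since $p^2\mid N$. Otherwise put $k=q/2$ and apply $\beta$ to the relation $e\gamma_k(f_1)=0$. We get
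\[
\beta(e)\gamma_k(f_1)=e\,e_1\gamma_{k-1}(f_1)=\kappa c\,\gamma_k(f_1).
\]
The class $\gamma_k(f_1)$ is a nonzero element of a free $R$-module, so $\kappa c=\beta e$. This proves Theorem \ref{A} for $p$ odd.

\subsection{The case $p=2$}

The elements $g$ and $\tau$ commute, so $\iota^2=g^2+c\tau^2$ is a central cycle of $L$. Hence $\tilde w=\iota^{\ell(w)}\bar w$ for every $w$.

Suppose first that $q$ is odd. The elements $g\iota^{q-1}\bar w$ and $\tau\iota^{q-1}\bar w$ with $\ell(w)\leq q-1$ lift the basis \eqref{basis}, so they form a basis of $L_q$. Thus $L_q\cong L_1\otimes(W_{\leq2q})^\vee$ as differential coalgebras, and $H^*(G_n)\cong E\otimes W_{\leq n}$.

Suppose now that $q$ is even. The module $L_2$ has generators in degrees $0,1,2,3$, so the class $\beta_1=\alpha_0^2$ has only one homogeneous lift. Hence $\tilde\beta_1=\tau^2$. Put
\[
\vartheta=g\tau+c\tilde\alpha_1=\iota\tau+\eta\tau^2+c\tilde\alpha_1\in L_2.
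\]
This element is primitive and lifts $\iota^2\alpha_0$. Moreover $\partial\vartheta=c\tau^2+c\tilde\beta_1=0$. So $L_q$ has the basis
\[
\iota^q\bar w\quad(\ell(w)\leq q),\qquad\iota^{q-2}\vartheta\bar w\quad(\ell(w)\leq q-2).
\]
Dually, $H^*(G_n)\cong(E\otimes W_{\leq n})/(eW_{2q})$. Since $4\mid N$, we have $\beta e=0$. This completes the proof of Theorem \ref{A}. \qed

\section{Integral coefficients}\label{s5}

We use a standard property of the Bockstein spectral sequence. Suppose that a cochain complex of free $\Z_{(p)}$-modules has cohomology of finite type, and that $\beta$ is acyclic on its mod $p$ cohomology. Then its cohomology is killed by $p$, and reduction mod $p$ identifies it with the image of $\beta$.

\begin{proof}[Proof of Theorem \ref{B}]
Fix $p$, and choose $r\in\{n,n-1\}$ with the same $p$-part as $N$. Take the regular $r$-gon, together with its center if $r=n-1$. Its $S^1$-orbit in $C_n$ gives a map $j:B\mu_r\to BG_n$. The composite of $j$ with the map $BG_n\to B\mu_N$ given by the discriminant is induced by the inclusion $\mu_r\subseteq\mu_N$. It is therefore a $p$-local homology equivalence, and
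\[
H^*(G_n;\Z_{(p)})=\Z_{(p)}[c]/(Nc)\ \oplus\ H^*(BG_n,B\mu_r;\Z_{(p)}).
\]
The second summand is the ideal $\ker j^*$.

Modulo $p$, the map $j^*:H^*(G_n)\to E$ is the identity on $E$. It kills each $\gamma_k(f_i)$ with $k>0$, because this class is nilpotent and the even part of $E$ is reduced. So it also kills $e_i=\beta f_i$. Thus $H^*(BG_n,B\mu_r)=\n_p$.

Filter $\n_p$ by the weight in $W$. By Theorem \ref{A}, each quotient is a complex $E\otimes W_k$ or $R\otimes W_k$ with $k>0$. The second kind occurs only in top weight, when $n\equiv0,1$ mod $2p$. Each $\Lambda(e_i)\otimes\Gamma(f_i)$ is acyclic in positive weights, so $W_k$ is acyclic. Hence $\n_p$ is acyclic, and reduction mod $p$ maps $\ker j^*$ isomorphically onto $I_p$.

Reduction is a ring map. The groups $H^i(G_n;\Z)$ are finitely generated, and for $i>0$ we have just shown that they are torsion. So they are the sums of their $p$-primary parts, and the first statement follows.

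For the second statement, the Thom isomorphism identifies $H_*(B_n;\Z(\pm1))$ with the weight $n$ part of $H_{*+n}(\Omega^2S^3;\Z)$. By \cite{Co}, $H_*(\Omega^2S^3)$ has the basis
\[
x^\epsilon\prod_{i\geq1}(Q^ix)^{\epsilon_i}(\partial Q^ix)^{m_i},\qquad\epsilon,\epsilon_i\in\{0,1\},
\]
where $x$ has weight one. So the Bockstein is acyclic in each weight $n\geq2$.

By (R3), $M=H^*(G_n;\F_p(\pm1))$ is free over $R$, with $M/cM=H^*(B_n;\F_p(\pm1))$. Lift a basis of a complement of $\ker\beta$ in $M/cM$ to elements $y_k\in M$. Then the $y_k$ and the $\beta y_k$ form an $R$-basis of $M$. So $M\cong(M/cM)\otimes R$ as complexes of $R$-modules, and both complexes are acyclic. Taking images of $\beta$ proves the statement at $p$.
\end{proof}

\section{Free gravity algebras}\label{s6}

Shifting $V$ by an even degree does not change the representations $V^{\otimes n}$. We may therefore assume that $V$ is the reduced homology of a wedge of spheres. Then $P(V)=\bigoplus_nP_n$ is the homology of the space of configurations in $\C$ with labels in that wedge. We recall its structure from \cite{Co}.
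\begin{itemize}
\item The Browder bracket and $Q$ generate from $V$ a copy of $s^{-1}\Lie$, in which $Q$ is the restriction. We take $\mathcal B$ to be the basis of classes $Q^ix_0$, with $x_0$ a basic bracket. For $p$ odd, $Q$ is applied only in odd degrees.
\item For $p=2$, $P(V)$ is the polynomial algebra on $\mathcal B$. For $p$ odd, it is the free graded commutative algebra on $\mathcal B$ and on the classes $\zeta x=\partial Qx$, for $x\in\mathcal B$ of odd degree.
\item For $p$ and $|x|$ odd, the class $\partial Qx-\operatorname{ad}(x)^{p-1}(\partial x)$ has zero bracket with every class.
\end{itemize}
Basic brackets are reductions of integral classes. By induction on $i$, the last item shows that $\zeta x$ has zero bracket with every class, for each $x=Q^ix_0$ of odd degree.

An element of $\mathcal B$ of weight $n$ lies in group homology degree $n-1$, which is the homological dimension of $B_n$. So $\Delta$ kills $\mathcal B$. Since $\Delta$ anticommutes with $\partial$, it also kills every $\zeta x$. Finally, the bracket is a derivation in each variable, and by \cite{Ge1}
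\begin{equation}\label{BV}
\Delta(xy)=(\Delta x)y\pm x\Delta y\pm[x,y].
\end{equation}

\subsection{The upper bound}

Let $\A(V)=\bigoplus_nH_*(Y_n;V^{\otimes n})$. It is the part of $P(V\oplus\F_p\omega)$ which is linear in a new generator $\omega$ of degree zero, representing the origin. We do not count $\omega$ in the weight.

By Cohen's theorem, $\A(V)=P(V)\otimes U$, where $U$ is spanned by the brackets $[v_1,[\dots,[v_r,\omega]]]$ with $v_i\in V$. The bracket makes $U$ a free module of rank one over the tensor algebra $T(sV)$, which is the restricted enveloping algebra of $\Lie$.

Let $z$ be a polynomial in the $\zeta x$, let $y_1,\dots,y_r\in\mathcal B$, and let $m\in U$. Then \eqref{BV} gives
\begin{equation}\label{CEdiff}
\begin{split}
\Delta(z\,y_1\cdots y_r\,m)={}&\sum_{i<j}\pm z\,[y_i,y_j]\,y_1\cdots\hat y_i\cdots\hat y_j\cdots y_r\,m\\
&+\sum_i\pm z\,y_1\cdots\hat y_i\cdots y_r\,[y_i,m].
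\end{split}
\end{equation}

\begin{lem}\label{upper}
In every weight and degree, $\dim H(P(V),\Delta)\leq\dim K$. Moreover the total dimensions satisfy $\dim\A(V)_q=\dim K'_{pq}$.
\end{lem}

\begin{proof}
Filter $\A(V)$ by the sum of $r$ and the Poincar\'e--Birkhoff--Witt length of $m$. This filtration is finite in each weight. The first sum in \eqref{CEdiff} lowers it, and the second preserves it.

By the Poincar\'e--Birkhoff--Witt theorem for restricted Lie algebras \cite[Section 6]{MM}, the associated graded complex is a tensor product with one factor for each $x\in\mathcal B$. The differential is the derivation $x\mapsto\pm sx$. The factors and their homology are as follows.
\[
\begin{array}{lll}
\toprule
&\text{Factor}&\text{Homology}\\
\midrule
p=2\text{ or }|x|\text{ even}&\F_p[x]\otimes\Lambda(sx)&\F_p[x^p]\otimes\Lambda(x^{p-1}sx)\\[2pt]
p\text{ and }|x|\text{ odd}&\F_p[\zeta x]\otimes\Lambda(x)\otimes\F_p[sx]/(sx)^p&\F_p[\zeta x]\otimes\Lambda(x(sx)^{p-1})\\
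\bottomrule
\end{array}
\]
In both rows the homology is $\F_p[a_x]\otimes\Lambda(b_x)$. So $H(\A(V),\Delta)$ is a subquotient of $K'$.

If $x$ has weight $k$, its factor has weight series $(1+T^k)/(1-T^k)$ in both rows. The homology of the factor has the same series in $T^p$. This proves the second claim.

Forgetting $\omega$ is an equivariant map. It induces the $P(V)$-linear surjection $\A(V)\to P(V)$ which sends $\omega$ to $1$ and kills the longer brackets. Its kernel is $P(V)\otimes U_{>0}$, and $U_{>0}$ is the free $T(sV)$-module on $[V,\omega]$. By \eqref{CEdiff} we get an exact sequence of complexes
\[
0\to\A(V)\otimes sV\to\A(V)\to P(V)\to0.
\]
The connecting homomorphism has degree $+1$. So $H(P(V),\Delta)$ is an extension of a subspace of $H(\A(V),\Delta)\otimes V$ by a quotient of $H(\A(V),\Delta)$. This proves the first claim.
\end{proof}

\subsection{The lower bound}

\begin{lem}\label{lower}
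The $R$-module $H^*(G_n;(V^{\otimes n})^*)$ has rank $\dim K_n$.
\end{lem}

\begin{proof}
Choose a homogeneous basis of $V$ and call its elements colors. Up to shifts of degree, the module is the sum of the modules $H^*_{S^1}(C_{\mathbf n};\varepsilon)$. Here $C_{\mathbf n}$ is the space of configurations with $n_i$ points of color $i$, where $\sum n_i=n$. The system $\varepsilon$ is the product of the signs of the odd colors.

A $\mu_p$-fixed configuration consists of monochromatic free orbits and at most one point at the origin. So the fixed set is empty unless $\mathbf n$ equals $p\mathbf q$, or $p\mathbf q$ plus one point of some color. In these cases it is the colored configuration space $Y_{\mathbf q}$ of $\C^*$.

The restriction of $\varepsilon$ is the corresponding sign system on $Y_{\mathbf q}$. For $p=2$ there is nothing to check. For $p$ odd, rotating an orbit is an even permutation, and exchanging two orbits is an odd one.

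By Lemma \ref{loc}, the rank is therefore $\dim\A(V)_q$ if $n=pq$, it is $\dim V\cdot\dim\A(V)_q$ if $n=pq+1$, and it is zero otherwise. By Lemma \ref{upper} this equals $\dim K_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Consider the cohomological Serre spectral sequence of $C_n\to BG_n\to BS^1$, with coefficients $(V^{\otimes n})^*$. It is a spectral sequence of finitely generated $R$-modules. By (R2), the zeroth column of $E_3$ is dual to $\operatorname{coker}\Delta$, and each positive even column is dual to $H(P_n,\Delta)$. Multiplication by $c$ is injective on the positive columns. Lemmas \ref{lower} and \ref{upper} give
\[
\dim K_n=\operatorname{rank}E_\infty\leq\operatorname{rank}E_3=\dim H(P_n,\Delta)\leq\dim K_n.
\]
So equality holds throughout. Hence the bound of Lemma \ref{upper} is an equality in each degree.

A first nonzero differential $d_r$ with $r\geq3$ would have its image in the positive columns. That image would be torsion free, so the rank would drop. Therefore $E_3=E_\infty$, and dualizing gives the stated isomorphism.

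Finally, a complement of $\ker\Delta$ in $P_n$ has Poincar\'e polynomial $(P_n(t)-K_n(t))/(1+t)$. The cokernel of $\Delta$ is the sum of this complement and $K_n$, which gives the series.
\end{proof}

\section{Examples}\label{s7}

We first decide when Rossi's additive splitting can be made multiplicative.

\begin{cor}
Let $n\equiv0,1$ mod $p$. The graded $R$-algebras $H^*(G_n;\F_p)$ and $H^*(B_n;\F_p)[c]$ are isomorphic if and only if either $p^2\mid N$, or $p$ is odd and $n\not\equiv0,1$ mod $2p$.
\end{cor}

\begin{proof}
In these cases, compare Theorem \ref{A} with \eqref{braid}. For the converse, note that the quotient of $H^*(B_n)[c]$ by the ideal generated in degree one is free over $R$. In the remaining cases the same quotient of $H^*(G_n)$ has torsion. Indeed $c=e^2$ if $p=2$. If $p$ is odd and $k=\lfloor n/2p\rfloor$, the class $\gamma_k(f_1)$ is nonzero modulo $e$, while $c\gamma_k(f_1)$ is a multiple of $e$.
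\end{proof}

We end with the integral rings for small $n$. Below, $y_i$ has degree $i$ and all products $y_iy_j$ vanish.

\begin{description}
\item[$n=2,3$:] All the $I_p$ vanish, so $H^*(G_n;\Z)=\Z[c]/(Nc)$. This is the familiar answer for $G_2=\Z/2$ and $G_3=PSL_2(\Z)$.

\item[$n=4,5$:] Only $I_2$ is nonzero, and it is generated by $y_3=e_1$. Thus
\[
H^*(G_n;\Z)=\Z[c]/(Nc)\oplus\F_2[c]\{y_3\}.
\]

\item[$n=6,7$:] At $p=2$ the generators are $y_3=e_1$ and $y_4=\beta(ef_1)$. At $p=3$ the generator is $y_5=e_1$. Thus
\[
H^*(G_n;\Z)=\Z[c]/(Nc)\oplus\F_2[c]\{y_3,y_4\}\oplus\F_3[c]\{y_5\}.
\]
In $H^*(G_6;\F_3)$ we have $ef_1=0$ and $ee_1=cf_1\neq0$, although both products vanish in $H^*(B_6;\F_3)$.
\end{description}

\end{document}
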